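\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage{tikz,enumitem,xspace,times}
\usepackage[colorlinks=true,linkcolor=MidnightBlue,citecolor=MidnightBlue]{hyperref}
\setlist[itemize]{label=$-$,itemsep=1pt}
\setlist[enumerate]{itemsep=1pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\prob}[1]{\textup{\textsc{#1}}}
\newcommand{\WP}{\prob{WeakPigeon}\xspace}
\newcommand{\HOP}{\prob{HOP}\xspace}
\newcommand{\LOP}{\prob{LOP}\xspace}
\newcommand{\Chain}{\prob{ShortChain}\xspace}
\newcommand{\Avoid}{\prob{Avoid}\xspace}
\newcommand{\Least}{\prob{LeastNumber}\xspace}
\newcommand{\Minimal}{\prob{Minimal}\xspace}
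\newcommand{\Tour}{\prob{Tournament}\xspace}
\newcommand{\Ramsey}{\prob{Ramsey}\xspace}
\newcommand{\Coll}[1]{\ensuremath{\prob{Coll}_{#1}}}
\newcommand{\cl}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\TFNP}{\cl{TFNP}\xspace}
\newcommand{\TFS}{\ensuremath{\mathsf{TF}\Sigma_2}\xspace}
\newcommand{\PLS}{\cl{PLS}\xspace}
\newcommand{\PWPP}{\cl{PWPP}\xspace}
\newcommand{\APC}{\ensuremath{\mathsf{APC}_2}\xspace}
\newcommand{\PV}{\mathsf{PV}}
\newcommand{\ORD}{\mathsf{ORD}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Collision Finding Does Not Reduce to the Ordering Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak pigeonhole principle and the ordering principle are two standard examples of approximate counting in \TFNP. Buss, Ko{\l}odziejczyk, and Thapen proved that, in the black-box setting, the first does not imply the second. We settle the converse: \WP has no efficient black-box reduction to the Herbrandized Ordering Principle. This holds even for randomized Turing reductions that need only succeed on a noticeable fraction of all inputs, and even if they may also use partial orders, the tournament principle, and Range Avoidance. Previously, such a lower bound was known for reductions to the smaller class \PLS.

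More generally, all of these principles together with an oracle for $(t-1)$-collisions do not suffice to find $t$-collisions. In bounded arithmetic, it follows that relativized $\mathsf{T}^1_2$ with the ordering, tournament, and surjective weak pigeonhole principles for polynomial time does not prove the injective weak pigeonhole principle. After that principle is added too, the theory still misses a $\forall\Sigma^b_1$ consequence of \APC.

The proof uses a charging argument resembling the one by which Fleming, G\'al, Imrek, and Marciot construct $\Sigma_2$-pseudo-expectations. It yields a birthday bound for procedures that may make arbitrarily many \cl{NP} searches, as long as the witnesses returned to them avoid collisions.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents
\newpage

\section{Introduction}

Many existence proofs need only rough estimates of the sizes of sets. This kind of reasoning is captured in bounded arithmetic by Je\v{r}\'abek's theory \APC \cite{Jer09}, and in \TFNP by the class \cl{APPROX} \cite{KT22}. Two problems in this class have been studied especially closely. The first is complete for \PWPP. It underlies collision-resistant hashing, and factoring has a randomized reduction to it \cite{Jer16}.

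\paragraph{Weak Pigeon.} Given $f:[2N]\to[N]$, output $i\neq j$ such that $f(i)=f(j)$.

\medskip\noindent
The second expresses that one cannot descend forever in a finite order. Every problem in \PLS reduces to it.

\paragraph{Herbrandized Ordering Principle (\HOP).} Given a relation $\prec$ on $[L]$ and $h:[L]\to[L]$, output either
\begin{itemize}
\item an element $u$ such that $h(u)\not\prec u$, or \hfill\emph{(Failed descent)}
\item at most three elements on which $\prec$ is not a strict linear order. \hfill\emph{(Violation)}
\end{itemize}

Buss, Ko{\l}odziejczyk, and Thapen \cite{BKT14} showed that \HOP does not reduce to \WP in the black-box setting, even with the help of \PLS. Atserias and Thapen \cite{AT14} did the same for the surjective weak pigeonhole principle.\footnote{In these papers $h$ is meant to be the \emph{immediate} predecessor function. That variant has more solutions than ours, so our lower bounds apply to it as well.} The converse question, whether the ordering principle implies the weak pigeonhole principle, has to our knowledge remained open. There was reason to think that it might: Korten and Pitassi \cite{KP24} discovered that the surjective principle, in the form of the problem \Avoid, does reduce to the Linear Ordering Principle. On the side of lower bounds, Fleming et al.~\cite{FGG26} recently ruled out randomized reductions from \WP to \PLS. Our main result answers the question.

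\begin{theorem}\label{thm:main}
\WP has no efficient black-box reduction to \HOP. In fact, a randomized Turing reduction of complexity $d$ succeeds on a uniformly random input with probability at most $\poly(d,\log N)/N$.
\end{theorem}

We prove the lower bound against a problem in \TFS that subsumes the ordering principle, for linear and for partial orders, as well as the tournament principle.

\paragraph{Short Chain.} Given a relation $E$ on $[L]$, say that $u$ \emph{beats} $v$ if $E(u,v)$ holds and $E(v,u)$ does not. A \emph{chain} is a sequence of vertices in which each beats all the earlier ones. Output a chain of length at most $\lceil\log L\rceil+1$ such that no vertex beats all of its members.

\medskip\noindent
This problem is total by the usual greedy argument \cite{Erd63}. Every nonempty set contains a vertex that is beaten by fewer than half of the set. Select such a vertex, keep only those that beat it, and repeat. We also allow the reduction to find collisions of lower multiplicity for free.

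\paragraph{$t$-Collision (\Coll{t}).} Given $f:[2(t-1)N]\to[N]$, output $t$ distinct pigeons with the same value.

\medskip\noindent
To compare a \TFNP problem with a \TFS problem we use \emph{counter-example reductions} \cite{KT22,Tha24}. Such a reduction must cope with wrong answers from its oracle, either by solving its own problem or by exhibiting an error.

\begin{theorem}\label{thm:general}
For every constant $t\ge2$, the problem \Coll{t} has no efficient randomized counter-example reduction that makes adaptive calls to \Chain, \Avoid, and the problems \Coll{t'} with $2\le t'<t$.
\end{theorem}

Let $\ORD(\alpha)$ be the theory $\mathsf{T}^1_2(\alpha)$ together with the ordering principle for linear and partial orders, the tournament principle, and the surjective weak pigeonhole principle, each for all $\PV(\alpha)$ definitions with parameters.

\begin{theorem}\label{thm:arith}
$\ORD(\alpha)$ does not prove the injective weak pigeonhole principle for $\alpha$. If this principle is added for all $\PV(\alpha)$ functions, the resulting theory still does not prove all $\forall\Sigma^b_1(\alpha)$ consequences of $\APC(\alpha)$.
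\end{theorem}

We also obtain a separation relative to a random oracle and a lower bound for \Ramsey. Figure~\ref{fig:classes} shows where Theorem~\ref{thm:main} fits among the known results.

\begin{figure}[h]
\centering
\begin{tikzpicture}[cls/.style={draw=black!45,thick,rounded corners,fill=blue!5,minimum width=1.9cm,minimum height=0.65cm}]
\node[cls] (pls) at (-2.8,0) {\PLS};
\node[cls] (hop) at (-2.8,1.8) {\HOP};
\node[cls] (pwpp) at (2.8,1.8) {\PWPP};
\node[cls] (apx) at (0,3.7) {\cl{APPROX}};
\draw[->,very thick,black!60] (pls) -- (hop);
\draw[->,very thick,black!60] (hop) -- (apx);
\draw[->,very thick,black!60] (pwpp) -- (apx);
\draw[->,very thick,dotted,purple] (hop) to[bend left=9] (pwpp);
\draw[->,very thick,dashed,purple] (pwpp) to[bend left=9] (hop);
\draw[->,very thick,dotted,purple] (pwpp) to[bend left=14] (pls);
\end{tikzpicture}
\caption{Black-box classes inside \cl{APPROX}. Solid arrows are inclusions, and the others are non-inclusions. The dotted arrow out of \HOP is from \cite{BKT14}, and the one into \PLS holds for randomized reductions by \cite{FGG26}. The dashed arrow is Theorem~\ref{thm:main}.}
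\label{fig:classes}
\end{figure}

\subsection{Technical Highlights}

Lower bounds against approximate counting usually begin with a random restriction that assigns most of the input without creating a solution \cite{AT14,PT19,KT22}. For \WP there is no such restriction, since any $N+1$ assigned pigeons already collide. We instead keep a complete, uniformly random input, with all of its collisions, and hide the collisions from the reduction.

\subsubsection*{Searches that Conceal Collisions}
The adversary keeps a short record of the values that it has revealed. It answers an \cl{NP} search by returning the first witness that is present in the input and does not collide with the record. If there is none, it claims that no witness exists. The claim may be false, but it can only be exposed by an ordinary query that produces a collision. The difficulty is that the searches inspect the entire input, so the value of the next queried pigeon can be far from uniform given the history.

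\subsubsection*{Moving an Unmentioned Pigeon}
We overcome this with a charging argument resembling the one behind the $\Sigma_2$-pseudo-expectation of Fleming, G\'al, Imrek, and Marciot \cite{FGIM26}. They work with the uniform distribution on total orders and must control the orders that an arbitrary narrow DNF rejects. They do so by moving elements that the relevant terms do not mention. Those terms remain satisfied, and so each rejected order can be charged to orders that are counted several times.

We charge as follows. If a query to pigeon $j$ produces a collision, then no witness returned so far mentions $j$. Move $j$ to another hole. All of those witnesses remain present, and we show that the new run must also touch $j$, possibly at an earlier step. A run touches few pigeons, so each input is charged only a few times. The result is a bound of $s^2/N$ on the probability of a collision for any procedure that touches $s$ pigeons, however many searches it makes (Lemma~\ref{lem:birthday}).

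\subsubsection*{Descending an Order by Sampling}
The bound requires witnesses to be listed in an order that does not depend on unrevealed values. The adversary therefore cannot simply ask for the least element under $\prec$. Instead it lists the vertices in a random order and takes the first one that beats all of its earlier choices. This halves the set of candidates in expectation, much as sampling does in Cai's proof that $\cl{S}_2^{\cl{P}}\subseteq\cl{ZPP}^{\cl{NP}}$ \cite{Cai07}. Concealing a witness only removes a candidate, so the halving is unaffected by the adversary's false claims.

\subsection{Related Works}

The closest result is that of Fleming et al.~\cite[Theorem~36]{FGG26}. They prove an average-case resolution lower bound for the weak pigeonhole principle and deduce that \PWPP does not reduce to \PLS under what they call public reductions. Our warmup in Section~\ref{sec:warmup} recovers a separation of this kind, and we claim no novelty for it. Resolution lower bounds do not reach \HOP, which lies outside of \PLS even when the surjective principle is added \cite{AT14}.

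Pudl\'ak and Thapen \cite{PT19} proved lower bounds for random resolution by means of a \emph{fixing lemma}, which Ko{\l}odziejczyk and Thapen \cite{KT22} used to obtain unprovability in \APC. Lemma~\ref{lem:birthday} plays a similar role here. Kiselev \cite{Kis26} turns deterministic separations into randomized ones when the hard problem is complete for \cl{PPP}, \cl{PPAD}, or \cl{PPA}, again by restrictions. Jain, Li, Robere, and Xun \cite{JLRX24} separated the problems \Coll{t} from each other under many-one reductions. Our treatment of collision oracles rests on the observation, familiar from Simon's work \cite{Sim98}, that each member of a collision can be made to look like a typical input.

In bounded arithmetic, Je\v{r}\'abek \cite{Jer07} studied the independence of the variants of the weak pigeonhole principle over weaker base theories. Narusevych \cite{Nar24} showed that the pigeonhole principle does not imply the ordering principle over $\mathsf{T}^1_2$. Korten, Li, Oliveira, and Ren \cite{KLOR26} showed that the injective weak pigeonhole principle follows from multiplicative approximate counting, but not from additive approximate counting.

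\section{Preliminaries on Counter-Example Reductions}\label{sec:prelim}

Logarithms are to base $2$. The input is a function $f:[M]\to[N]$, and a query reveals one of its values. A \emph{term} is a partial function $\tau$ from $[M]$ to $[N]$. It \emph{mentions} the pigeons in $\dom\tau$, and it is \emph{present} if $\tau\subseteq f$. A \emph{$t$-collision} of a term is a set of $t$ pigeons that it sends to one hole. We identify each path of a decision tree with the term formed by its queries and their answers.

A problem in \TFS has a set of possible \emph{answers} and a set of \emph{witnesses}. An answer is a solution if no witness is a \emph{counter-example} to it. In addition to \Chain, we use the following problems.
\begin{itemize}
\item \Least: given $P:[L]\to\{0,1\}$, output the least $u$ with $P(u)=1$, or $\bot$ if there is none.
\item \Minimal: given $\prec$ on $[L]$, output $u$ such that there is no $w\prec u$, or a violation of irreflexivity or transitivity.
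\item \LOP: given $\prec$ on $[L]$, output $u$ such that $u\prec w$ for all $w\ne u$, or a violation of irreflexivity, transitivity, or totality.
\item \Tour: given $E$ on $[L]$, output a set of at most $\lceil\log L\rceil+1$ vertices such that every other vertex is beaten by one of them, or a violation, that is, a pair $u\neq v$ with $E(u,v)=E(v,u)$.
\item \Avoid: given $C:[L]\to[2L]$, output $y$ such that $C(w)\neq y$ for all $w$.
\end{itemize}
In each case a counter-example is an element at which the universal condition fails. An answer may also fail a condition that can be checked directly. For example, it may name a violation, a chain, or a collision that is not one. We call such an answer \emph{malformed} and regard every witness as a counter-example to it. In particular, we may view \Coll{t} as a problem in \TFS.

A \emph{call} to one of these problems is an instance in which every bit of a relation, and every value of a function, is computed by a decision tree that queries $f$. Its \emph{size} is $L$ (for \Coll{t}, the number of holes), and its \emph{depth} is the largest depth of these trees. The following is a multi-round form of the notion from \cite{KT22,Tha24}.

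\begin{definition}\label{def:reduction}
A \emph{counter-example reduction} for a search problem $Q$ is a strategy that makes a sequence of moves, each determined by the replies to the earlier ones. A move is either a query to $f$ or a call. The reply to a call is an arbitrary answer, not necessarily a solution. At the end the strategy names either a candidate solution of $Q$, or one of its calls together with a witness. It \emph{wins} if the candidate solves $Q$ on $f$, or if the witness is a counter-example to the reply that the call received.

The reduction \emph{succeeds on $f$} if it wins for every sequence of replies. It has \emph{complexity} at most $d$ if it makes at most $d$ moves and every call has size at most $2^d$ and depth at most $d$. It is \emph{efficient} if $d=\polylog N$. A \emph{randomized} reduction is a distribution over such strategies, and to be efficient it must also succeed on every input with probability at least $1/\polylog N$.
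\end{definition}

A \emph{Turing reduction} to a \TFNP problem is defined in the same way, except that all replies are solutions and the strategy must end by solving $Q$.

The demand to handle wrong replies is essential. Given a correct solution of \Least, one can find a collision by asking for the first colliding pair. Thus \WP does reduce to \LOP in the sense of \TFS. In terms of the decomposition of such reductions into a weakening and a counter-example reduction \cite{FGIM26}, our results show that this one cannot do without the weakening.

\begin{lemma}\label{lem:herbrand}
A Turing reduction to \HOP of complexity $d$ can be turned into a counter-example reduction of complexity $\poly(d)$ that calls \Minimal and succeeds on every input on which the original reduction does.
\end{lemma}

\begin{proof}
Replace a call $(\prec,h)$ by the call $\prec$ to \Minimal. If the reply is malformed, stop and win. If it is a violation, then it solves $(\prec,h)$. Otherwise the reply is an element $u$, and we evaluate $h(u)$ and test whether $h(u)\prec u$. If so, then $h(u)$ is a counter-example and we win. If not, then $u$ solves $(\prec,h)$.
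\end{proof}

The same proof applies to the version of \HOP for partial orders. Next, we show that most of the problems above are special cases of \Chain.

\begin{proposition}\label{prop:simulate}
In a counter-example reduction, calls to \Least, \Minimal, \LOP, and \Tour can be replaced by calls to \Chain. The complexity grows polynomially, and the new reduction succeeds on every input on which the old one does.
\end{proposition}

\begin{proof}
We show how to produce a reply to each call, and how to convert a counter-example to that reply into a counter-example to a \Chain reply. After every call to \Chain we check that the reply is a nonempty chain $v_1,\dots,v_k$. If it is not, we stop and win.

For \Least, let $E$ be the strict linear order that lists first the elements with $P(u)=1$ and then the others, each group in increasing order. Reply $v_k$ if $P(v_k)=1$, and $\bot$ otherwise. A counter-example $w$ precedes $v_k$ in this order, and $v_k$ precedes the other members of the chain. Hence $w$ beats every $v_i$.

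For the other three problems, first use \Least, simulated as above, to ask for the first violation. If one is returned, it is our reply. Otherwise \Least has replied $\bot$, and any violation that we meet later is a counter-example to that reply. In this case call \Chain on the given relation. Reply $\{v_1,\dots,v_k\}$ for \Tour, and $v_k$ for \Minimal and \LOP.

Given a counter-example $w$ to this reply, evaluate the relation on all pairs from $\{w,v_1,\dots,v_k\}$. If this reveals a violation, we are done, so suppose that it does not. For \Tour, the vertex $w$ lies outside the set and is beaten by none of its members, so it beats them all. For \Minimal we have $w\prec v_k$, and for \LOP the same follows from totality. Since $v_k\prec v_i$ for $i<k$, transitivity gives $w\prec v_i$ for all $i$, and transitivity with irreflexivity gives $v_i\not\prec w$. Again $w$ beats every $v_i$.
\end{proof}

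\section{Probers and a Sufficient Condition for Separations}

Fix $t\ge2$. The reader interested only in Theorem~\ref{thm:main} may take $t=2$. We will combine a reduction and our adversary into a single procedure of the following kind.

\begin{definition}\label{def:prober}
A \emph{prober} maintains a term $\rho\subseteq f$, its \emph{record}, which is initially empty. A term $\tau$ is \emph{admissible} if $\tau\subseteq f$ and $\rho\cup\tau$ has no $t$-collision. The prober takes finitely many steps, each determined by the outcomes of the earlier ones. There are two kinds of steps.
\begin{enumerate}
\item \emph{Query a pigeon $j$.} If $j\in\dom\rho$, the record is unchanged. Otherwise, if $f(j)\in\ran\rho$, the prober \emph{crashes} and the run ends. In the remaining case $j\mapsto f(j)$ is added to $\rho$.
\item \emph{Search a list of terms $\tau_1,\tau_2,\dots$.} The prober learns the least $i$ such that $\tau_i$ is admissible, and $\tau_i$ is added to $\rho$. If there is no such $i$, it learns only that.
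\end{enumerate}
A run \emph{touches} $j$ when $j$ enters $\dom\rho$ or a query to $j$ crashes. The prober has \emph{budget} $s$ if on every input it touches at most $s$ pigeons.
\end{definition}

The record only grows, and it never contains a $t$-collision. There is no limit on the number of searches or on the lengths of the lists. Even so, a prober is about as unlikely to crash as an ordinary algorithm that makes $s$ queries.

\begin{lemma}\label{lem:birthday}
A prober with budget $s$ crashes on a uniformly random $f:[M]\to[N]$ with probability at most $s(s-1)/N$.
\end{lemma}

\begin{proof}
Let $j$ be a pigeon and let $g:[M]\setminus\{j\}\to[N]$. For $v\in[N]$, write $g_v$ for the input that extends $g$ by $j\mapsto v$. Define the \emph{run on $g$} by executing the prober with every term that mentions $j$ treated as inadmissible, and stopping if it queries $j$. Call the pair $(j,g)$ \emph{open} if this run reaches a query to $j$, and let $\rho_{j,g}$ be the record at that moment.

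We claim that, for every $v$, the run on $g_v$ agrees with the run on $g$ until the step at which it first touches $j$. Suppose that the two runs have agreed so far. They then have the same record, which does not mention $j$, and they take the same next step. A query to a pigeon other than $j$ has the same outcome in both. In a search, the terms that are admissible for $g$ are exactly those that are admissible for $g_v$ and do not mention $j$. So the outcomes agree unless the search on $g_v$ returns a term that mentions $j$, and in that case the step touches $j$. This proves the claim. It has two consequences.
\begin{enumerate}[label=(\alph*)]
\item \emph{If the run on $g_v$ crashes on a query to $j$, then $(j,g)$ is open and the record at the crash is $\rho_{j,g}$.} Indeed, a pigeon in the record cannot cause a crash, so $j$ was not touched earlier.
\item \emph{If $(j,g)$ is open, then for every $v$ the run on $g_v$ touches $j$.} Indeed, unless it touches $j$ earlier, it follows the run on $g$ up to the query to $j$.
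\end{enumerate}

Let $K$ be the number of open pairs. By (a), every input on which the prober crashes has the form $g_v$ for an open pair $(j,g)$ with $v\in\ran\rho_{j,g}$ and $|\rho_{j,g}|\le s-1$. So there are at most $(s-1)K$ such inputs.

By (b), each open pair gives $N$ pairs $(j,f)$ such that the run on $f$ touches $j$, and different open pairs give different pairs $(j,f)$. Each input $f$ occurs with at most $s$ pigeons $j$, so $NK\le sN^M$. Therefore the prober crashes on at most $s(s-1)N^{M-1}$ inputs.
\end{proof}

It remains to arrange that the reduction cannot win without a crash. Whether $w$ is a counter-example to a well-formed reply is decided by running a few of the trees of the call. For \Least we run the tree for $P(w)$, and for \Avoid the tree for $C(w)$. For \Chain with reply $v_1,\dots,v_k$ we run the trees for $E(w,v_i)$ and $E(v_i,w)$, for $i=1,\dots,k$. The union of the paths that $f$ follows in these trees is the \emph{certificate} of $w$.

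\begin{definition}
A reply is \emph{secure} at a given moment if it is not malformed and no counter-example to it has an admissible certificate.
\end{definition}

A secure reply need not be a solution. However, refuting it is as hard as finding a collision.

\begin{lemma}\label{lem:secure}
A prober crashes if it queries all the pigeons of a $t$-collision of $f$. It also crashes if it queries all the pigeons in the certificate of a counter-example to a reply that was secure at some earlier moment.
\end{lemma}

\begin{proof}
Suppose that there is no crash, and let $\rho'$ be the record after the queries. It mentions every queried pigeon and has no $t$-collision, which rules out the first case. In the second case, let $\rho$ be the record when the reply was secure and let $\tau$ be the certificate. Then $\rho\cup\tau\subseteq\rho'$, so $\tau$ was admissible at that moment. This contradicts security.
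\end{proof}

\section{Separating Collisions from Short Chain}\label{sec:main}

This section is devoted to the following quantitative statement. It places no bound on the number of pigeons.

\begin{theorem}\label{thm:quant}
Let $N\ge2$ and $2\le t\le d$, and let $M$ be arbitrary. Consider a counter-example reduction of complexity $d$ for finding a $t$-collision in $f:[M]\to[N]$, with calls to \Chain, \Avoid, and \Coll{t'} for $2\le t'<t$. It succeeds on at most a
\[
\frac{2000\,d^8\log^2N}{N}
\]
fraction of the inputs.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
Theorem~\ref{thm:quant} applies to every strategy in the support of a randomized reduction. So it also bounds the probability of success over a uniformly random input and the coins of the reduction. This gives Theorem~\ref{thm:general}. For Theorem~\ref{thm:main}, apply Lemma~\ref{lem:herbrand} and Proposition~\ref{prop:simulate}, and then take $t=2$.
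\end{proof}

To prove Theorem~\ref{thm:quant} we describe how a prober finds a secure reply to each kind of call. The procedures use random coins that are independent of $f$. For each fixed value of the coins they are probers in the sense of Definition~\ref{def:prober}.

\subsection{A Warmup}\label{sec:warmup}

Consider a call of depth $d$ to \Least. List the accepting paths of the tree for $P(1)$, then those of the tree for $P(2)$, and so on, and search this list. Reply $u$ if the search returns a path for $P(u)$, and $\bot$ if it returns nothing. The reply is secure. The certificate of any counter-example was passed over by the search, so it was inadmissible, and it stays inadmissible as the record grows. Only $d$ pigeons have been touched.

This already handles a many-one reduction from \WP to \PLS. Ask for a feasible point of least cost, breaking ties by index. The reply is a local optimum unless its neighbour is a counter-example. If the cost, the neighbour, the feasibility test, and the final output are each computed with $O(d)$ queries, then the entire interaction has budget $O(d)$. By Lemmas~\ref{lem:birthday} and~\ref{lem:secure}, the reduction succeeds on an $O(d^2/N)$ fraction of the inputs.

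The argument does not apply directly to \HOP, because the order in which we would like to list the candidates is now a function of the whole input.

\subsection{Calls to Short Chain}

\begin{lemma}\label{lem:chain}
For every call to \Chain of size at most $2^d$ and depth at most $d$, there is a randomized procedure that makes only searches, touches at most $6d^3$ pigeons, and either returns a secure reply or reports failure. For every input and every initial record, it reports failure with probability at most $1/2$.
\end{lemma}

\begin{proof}
Let $\kappa=\lceil\log L\rceil+1\le d+1$. Start with the empty chain, and do the following for $i=0,1,\dots,\kappa$.
\begin{enumerate}
\item Let $v_1,\dots,v_i$ be the current chain. For each vertex $w$, let $T_{i,w}$ be the tree that evaluates $E(w,v_l)$ and $E(v_l,w)$ for $l=1,\dots,i$, and accepts if $w$ beats every $v_l$.
\item Choose a fresh, uniformly random ordering of the vertices. List the accepting paths of the trees $T_{i,w}$, grouped by $w$ in this ordering, and search the list.
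\item If the search returns nothing, return $v_1,\dots,v_i$. Otherwise it returns a path of some $T_{i,w}$. If $i<\kappa$, set $v_{i+1}=w$ and continue. If $i=\kappa$, report failure.
\end{enumerate}
The tree $T_{i,w}$ has depth at most $2id$. So the number of pigeons touched is at most
\[
\sum_{i=0}^{\kappa}2id=d\kappa(\kappa+1)\le d(d+1)(d+2)\le 6d^3 .
\]
Every term returned by a search is present, so $v_1,v_2,\dots$ is a chain on $f$. The certificate of a counter-example to $v_1,\dots,v_i$ is an accepting path of some $T_{i,w}$. If the procedure returns this chain, then its last search found no admissible path, and the reply is secure.

To bound the probability of failure, fix $f$. Let $B_i$ be the set of vertices $w$ for which $T_{i,w}$ has an admissible accepting path at the time of the search in round $i$. Put $B_i=\emptyset$ if the procedure has already stopped. The set $B_i$ is determined before the ordering of round $i$ is chosen. Hence, if $i<\kappa$ and $B_i\neq\emptyset$, the vertex $v_{i+1}$ is uniformly distributed in $B_i$.

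The path of $f$ in $T_{i+1,w}$ extends its path in $T_{i,w}$, and the record only grows. Therefore
\[
B_{i+1}\subseteq\{w\in B_i : w\text{ beats }v_{i+1}\}.
\]
No vertex beats itself, and no two vertices beat each other. So at most $\binom{|B_i|}{2}$ ordered pairs $(w,v)\in B_i^2$ have $w$ beating $v$, and the conditional expectation of $|B_{i+1}|$ is at most $|B_i|/2$. It follows that
\[
\Pr[\text{failure}]=\Pr[B_\kappa\neq\emptyset]\le\mathbb{E}|B_\kappa|\le L/2^\kappa\le 1/2.\qedhere
\]
\end{proof}

\subsection{Calls to the Pigeonhole Principles}

\begin{lemma}\label{lem:avoid}
The statement of Lemma~\ref{lem:chain} also holds for calls to \Avoid.
\end{lemma}

\begin{proof}
Choose $y\in[2L]$ uniformly at random, and search the list of all paths with output $y$ in the trees for $C(1),\dots,C(L)$. If the search returns nothing, then $y$ is secure and we return it. Otherwise we report failure. This can happen only if $y$ is in the range of $C$ on the input $f$, which has probability at most $1/2$. At most $d$ pigeons are touched.
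\end{proof}

For a call to \Coll{t'} we must produce an actual collision, and we cannot always do so. When we cannot, we show that a crash is easy to provoke. By Lemma~\ref{lem:birthday}, this situation must then be rare.

Let the call be $G:[2(t'-1)L]\to[L]$. We \emph{search for a solution} by listing all terms that are the union of $t'$ mutually consistent paths with the same output, taken from the trees for $t'$ distinct arguments of $G$. If this search returns a term, then the corresponding arguments solve the call, and so they form a secure reply.

\begin{lemma}\label{lem:coll}
Let $2\le t'<t$, and suppose that the search for a solution returns nothing. If the prober then evaluates $G(x)$ by queries for a uniformly random $x$, it crashes with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $\rho$ be the current record, and let $\tau_x$ be the path of $f$ in the tree for $G(x)$. Call $x$ \emph{clean} if $\tau_x$ sends the pigeons in $\dom\tau_x\setminus\dom\rho$ to distinct holes outside of $\ran\rho$. Evaluating $G(x)$ by queries causes a crash exactly when $x$ is not clean.

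Suppose that more than $(t'-1)L$ arguments are clean. Then $t'$ of them, say $x_1,\dots,x_{t'}$, have the same value under $G$. Consider $\rho\cup\tau_{x_1}\cup\dots\cup\tau_{x_{t'}}$. A hole in $\ran\rho$ receives no new pigeon. Any other hole receives at most one pigeon from each path, and so at most $t'<t$ in total. Thus the union has no $t$-collision, and the search would have returned a term. We conclude that at most half of the arguments are clean.
\end{proof}

\subsection{The General Case}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
We may assume that $d\le N$, as otherwise the bound exceeds $1$. Let $r=\lceil2\log N\rceil\le3\log N$. We define a randomized prober that simulates the reduction as follows.
\begin{itemize}
\item A query of the reduction is made as a query of the prober.
\item For a call to \Chain or \Avoid, repeat the procedure of Lemma~\ref{lem:chain} or Lemma~\ref{lem:avoid} until it returns a reply, at most $r$ times. If all attempts fail, \emph{give up} and stop.
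\item For a call to \Coll{t'}, search for a solution and reply with it. If the search returns nothing, the prober is \emph{stuck}. It then evaluates $G(x)$ by queries for a uniformly random $x$, and stops.
\item If the reduction ends by naming $t$ pigeons, query them. If it names a witness for a call to \Chain or \Avoid, evaluate the certificate of that witness by queries.
\end{itemize}
Each of the at most $d$ moves touches at most $6rd^3$ pigeons. The last step touches at most $2d(d+1)\le4d^2$. So for every value of its coins, the prober has budget
\[
s=10rd^4\le30d^4\log N .
\]

Suppose that the reduction succeeds on $f$, and that the prober neither gives up nor gets stuck. If the simulation reaches its end, then every reply was secure when it was given, and the reduction wins against these replies. The replies to \Coll{t'} are solutions, so it has named either a $t$-collision or a counter-example to a secure reply from \Chain or \Avoid. By Lemma~\ref{lem:secure}, the prober crashes in the last step. If the simulation does not reach its end, then the prober has crashed earlier.

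Now take $f$ uniformly at random. Let $X$ be the event that the prober gets stuck, and let $Y$ be the event that it crashes without getting stuck. We have shown that
\[
\Pr[\text{the reduction succeeds on }f]\le\Pr[\text{give up}]+\Pr[X]+\Pr[Y].
\]
Each attempt fails with probability at most $1/2$, given the input and the past. Hence $\Pr[\text{give up}]\le d2^{-r}\le1/N$. By Lemma~\ref{lem:coll}, and by Lemma~\ref{lem:birthday} applied to each value of the coins,
\[
\tfrac12\Pr[X]+\Pr[Y]\le\Pr[\text{crash}]\le s^2/N .
\]
The fraction of inputs on which the reduction succeeds is therefore at most
\[
\frac{2s^2+1}{N}\le\frac{2000\,d^8\log^2N}{N}.\qedhere
\]
\end{proof}

We have made no attempt to optimize the exponent of $d$.

\section{Further Separations}

\subsection{Bounded Arithmetic}

Let $\PV_1(\alpha)$ be the universal theory of polynomial-time functions with oracle $\alpha$. As usual, we identify $\mathsf{T}^1_2(\alpha)$ with $\PV_1(\alpha)$ plus induction for formulas $\exists y\le b\;\varphi(x,y)$ with $\varphi$ quantifier-free. The theory $\APC(\alpha)$ adds to it the surjective weak pigeonhole principle for $\cl{FP}^{\cl{NP}(\alpha)}$ functions \cite{Jer09,BKT14}.

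For a problem $R$ from Section~\ref{sec:prelim}, the \emph{totality scheme} of $R$ says that every instance given by $\PV(\alpha)$ definitions with parameters has a solution. Formally, $\ORD(\alpha)$ is $\mathsf{T}^1_2(\alpha)$ plus the totality schemes of \LOP, \Minimal, \Tour, and \Avoid. Let $\Phi_t$ be the $\forall\Sigma^b_1(\alpha)$ sentence which says that for every $N\ge2t$, the function $[N^2]\to[N]$ coded by $\alpha$ has a $t$-collision. Thus $\Phi_2$ is the injective weak pigeonhole principle, in its weaker form with $N^2$ pigeons.

We use the following theorem of Kraj\'i\v{c}ek, Pudl\'ak, and Takeuti \cite{KPT91}. If a universal theory proves $\forall x\exists a\forall u\,\varphi(x,a,u)$ with $\varphi$ existential, then there are terms $a_1,\dots,a_m$ for which it proves
\[
\varphi(x,a_1(x),u_1)\vee\varphi(x,a_2(x,u_1),u_2)\vee\dots\vee\varphi(x,a_m(x,u_1,\dots,u_{m-1}),u_m).
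\]

\begin{theorem}\label{thm:hierarchy}
For every $t\ge2$, the sentence $\Phi_t$ is provable in $\APC(\alpha)$. It is not provable in $\ORD(\alpha)$ together with the totality schemes of \Coll{t'} for $2\le t'<t$.
\end{theorem}

Theorem~\ref{thm:arith} consists of the cases $t=2$ and $t=3$.

\begin{proof}
Suppose that $f:[2(t-1)N]\to[N]$ has no $t$-collision. Send $(l,v)\in[t-1]\times[N]$ to the $l$-th smallest preimage of $v$, or to $1$ if there is none. This is an $\cl{FP}^{\cl{NP}(\alpha)}$ function, and $\mathsf{T}^1_2(\alpha)$ proves that it maps a set of size $(t-1)N$ onto a set of twice that size. So $\APC(\alpha)$ proves $\Phi_t$.

For unprovability, note first that over $\PV_1(\alpha)$ the induction axioms follow from the totality scheme of \Least. To see this for induction up to $c$, apply the scheme to the pairs $(c-x,y)$ with $x\le c$, $y\le b$, and $\varphi(x,y)$, in lexicographic order. This gives the largest $x\le c$ that satisfies the induction formula.

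So suppose that $\Phi_t$ follows from $\PV_1(\alpha)$ and finitely many axioms from the totality schemes. By letting a parameter select the axiom, we can write their conjunction as $\forall a\exists u\forall w\,\theta(a,u,w)$. Here $\theta$ is quantifier-free, and it says that $u$ is an answer to the instance $a$ and $w$ is not a counter-example to it. Write $\Phi_t$ as $\forall N\exists z\,\psi(N,z)$ with $\psi$ quantifier-free. Then $\PV_1(\alpha)$ proves
\[
\forall N\,\exists a\,\forall u\,\exists w\,\exists z\;\bigl(\neg\theta(a,u,w)\vee\psi(N,z)\bigr).
\]
Apply the theorem above, and then apply Herbrand's theorem to the quantifiers on $w$ and $z$. We obtain a polynomial-time algorithm with oracle $\alpha$ that behaves as follows. It computes instances $a_1,\dots,a_m$, each from $N$ and the replies to the earlier ones. From arbitrary replies $u_1,\dots,u_m$ it then computes either a $t$-collision or a counter-example to some $u_l$.

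Take $N=2^n$, and let $\alpha$ code $f$ and be empty elsewhere. The number $m$ is constant, so every instance has size $2^{\poly(n)}$ and depth $\poly(n)$. The algorithm is therefore a counter-example reduction of complexity $\poly(n)$ that succeeds on every $f:[N^2]\to[N]$. For large $n$, this contradicts Proposition~\ref{prop:simulate} and Theorem~\ref{thm:quant}.
\end{proof}

\subsection{Random Oracles and Ramsey's Theorem}

\begin{corollary}
With probability $1$ over a random oracle $O$, some problem in $\PWPP^O$ has no polynomial-time Turing reduction, relative to $O$, to $\HOP^O$.
\end{corollary}

\begin{proof}
Use disjoint parts of $O$ to code functions $f_n:[2^{n+1}]\to[2^n]$. The problem is to find a collision in $f_n$, given $1^n$. Fix a polynomial-time machine, which we may assume never repeats a call. For each $n$, once the rest of $O$ is fixed, the machine is a black-box Turing reduction of complexity $\poly(n)$ with input $f_n$. By Theorem~\ref{thm:main}, it is correct on $1^n$ with probability at most $\poly(n)/2^n$. So it is correct for all $n$ with probability $0$, and there are only countably many machines.
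\end{proof}

The problem \Ramsey asks for a clique or an independent set of size $k$ in a graph on $4^k$ vertices. Its known connection with collisions \cite{Kra01,KNY19} transfers our lower bound.

\begin{corollary}
For every constant $t\ge2$, \Ramsey has no randomized counter-example reduction of complexity $\poly(k)$ and success probability $1/\poly(k)$ that calls \Chain, \Avoid, and \Coll{t}.
\end{corollary}

\begin{proof}
Let $k=tk'$ and $N=\lfloor2^{k'/2}\rfloor$. For $k'\geq3$ there is a graph $H$ on $[N]$ with no homogeneous set of size $k'$ \cite{Erd47}. Given $f:[4^k]\to[N]$, join $u$ and $v$ when $f(u)$ and $f(v)$ are adjacent in $H$. The image of a homogeneous set of size $k$ is homogeneous in $H$, so it has fewer than $k'$ elements. The set therefore contains a $(t+1)$-collision. Since $k=O(\log N)$, a reduction for \Ramsey would contradict Theorem~\ref{thm:quant}.
\end{proof}

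\subsection{A Criterion for Non-Reducibility}

Apart from Lemma~\ref{lem:coll}, the proof uses little about collisions. What it needs is that a single fresh value rarely creates a solution.

\begin{theorem}\label{thm:criterion}
Let $f$ be drawn from a product distribution $\mu_1\times\dots\times\mu_M$, and let $Q$ be a search problem whose solutions are checked by decision trees of depth at most $d$. Let $r\ge1$ be an integer and $s=10rd^4$. Suppose that $\mathcal S$ is a nonempty family of terms, closed under taking sub-terms, such that
\begin{enumerate}
\item no term in $\mathcal S$ contains an accepting path of one of these trees, and
\item $\Pr_{v\sim\mu_j}[\rho\cup\{j\mapsto v\}\notin\mathcal S]\le\delta$ whenever $\rho\in\mathcal S$, $|\rho|<s$, and $j\notin\dom\rho$.
\end{enumerate}
Then a counter-example reduction for $Q$ of complexity $d$, with calls to \Chain and \Avoid, succeeds with probability at most $\delta s+d2^{-r}$.
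\end{theorem}

\begin{proof}
Modify Definition~\ref{def:prober} so that $\tau$ is admissible if $\tau\subseteq f$ and $\rho\cup\tau\in\mathcal S$, and so that a query crashes if it would take the record out of $\mathcal S$. Lemmas~\ref{lem:chain} and~\ref{lem:avoid} and the second part of Lemma~\ref{lem:secure} use only closure under sub-terms, so they still hold. By the first hypothesis, checking a correct solution of $Q$ by queries causes a crash. Define the prober as in the proof of Theorem~\ref{thm:quant}, now ending with this check when the reduction names a candidate solution. It has budget $s$ and gives up with probability at most $d2^{-r}$. If the reduction succeeds on $f$, the prober gives up or crashes.

Statements (a) and (b) in the proof of Lemma~\ref{lem:birthday} are unchanged. Fix the coins, and write $f_{-j}$ for $f$ with pigeon $j$ removed. The value $f(j)$ is independent of $f_{-j}$. So (a), the second hypothesis, and (b) give
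\[
\Pr[\text{crash}]\le\sum_j\delta\cdot\Pr[(j,f_{-j})\text{ is open}]\le\delta\sum_j\Pr[\text{the run on $f$ touches }j]\le\delta s.\qedhere
\]
\end{proof}

For example, given $f:[M]\to\mathbb Z_N$ with $\binom M2>N$, consider the problem of finding two distinct pairs of pigeons with the same sum. Here $M$ can be $O(\sqrt N)$, so $f$ need not have any collision. Let $\mathcal S$ consist of the injective terms that contain no solution. A new value leaves $\mathcal S$ only if it equals $a$ or $b+c-a$ for some $a,b,c\in\ran\rho$, so we may take $\delta=2s^3/N$. Hence this problem, too, has no efficient randomized reduction to \HOP.

\section{Open Problems}

\paragraph{Randomized Reductions to PPAD.}
Is there an efficient randomized black-box reduction from \WP to \cl{PPAD} or \cl{PPADS}? A negative answer would follow from a Sherali-Adams lower bound for the weak pigeonhole principle that survives the addition of any narrow CNF satisfied by a noticeable fraction of the inputs. Our method does not give this. An adversary may choose its reply according to the history of the interaction, whereas a pseudo-expectation must have consistent marginals.

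\paragraph{Private Coins.}
Our adversary knows the state of the reduction, and in particular which values it has seen. This is the standard setting for black-box \TFNP, but a cryptographic reduction can hide that information from its oracle. Can \HOP, or even \PLS, be solved by a fixed oracle relative to which a random function remains collision resistant?

\end{document}
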